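\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bra{\langle}
\def\ket{\rangle}
\def\cE{{\cal E}}
\def\cD{{\cal D}}
\def\cF{{\cal F}}
\def\cT{{\cal T}}
\def\cN{{\cal N}}
\def\R{\mathbb{R}}
\def\one{\mathbf{1}}
\def\osc{\operatorname{osc}}
\def\proof{\noindent{\em Proof.} }
\def\qed{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{Wavelet diagonalization of the Schr\"odinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
The potentials $W\ge0$ for which the self-similar representation makes the Schr\"odinger operator diagonal, up to constant factors, are determined in every dimension. The criterion is Muckenhoupt's $A_2$ condition with $1/W$ replaced by the landscape function.
\end{abstract}

The Schr\"odinger equation
\be
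i\frac{\partial\psi}{\partial t}=\hat H\psi,\qquad \hat H=-\Delta+W(x),\qquad x\in\R^d, \label{se}
\ee
written here with $\hbar=2m=1$, is diagonal in the plane wave representation when $W$ is constant. A varying potential calls for functions localized in position as well as in scale. These are supplied by the affine group, which acts by
\be
f_{a,b}(x)=a^{-d/2}f\Big(\frac{x-b}{a}\Big),\qquad d\mu(a,b)=\frac{da\,db}{a^{d+1}},\qquad a>0,\ b\in\R^d .
\ee
Altaiski \cite{alt} proposed to expand $\psi$, for $d=1$, in the affine images of a minimal wave packet
\be
g(x)=(2\pi\sigma^2)^{-d/4}\exp\Big(-\frac{|x|^2}{4\sigma^2}+ip\cdot x\Big). \label{mp}
\ee
He argued that $\hat H$ then acts approximately as multiplication by a kinetic term of order $a^{-2}$ plus a scale-dependent potential $W(a,b)$. The argument is formal: the packet is not admissible, and the approximation comes with no error estimate and no condition on $W$.

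Exact diagonalization in a basis is impossible already for $W=0$, where the spectrum is continuous. One can ask instead that the energy
\be
\cE(u)=\int\big(|\nabla u|^2+W|u|^2\big)\,dx
\ee
be equivalent to a diagonal form, that is, that wavelets be an unconditional basis of the energy space. Each term separately is understood. Wavelets diagonalize the kinetic term \cite{mey}, and they diagonalize the potential term exactly when $W$ is a Muckenhoupt $A_2$ weight \cite{lem,abm}. The potentials whose term is dominated by the kinetic one are characterized in \cite{maz,ks}. For the sum there are inequalities of Fefferman--Phong type \cite{fef,shen,ab}, under sufficient conditions such as $W\in A_\infty$. We know of no earlier necessary and sufficient condition for wavelets to diagonalize the sum.

In this paper we give one, for all locally integrable $W\ge0$ and all $d\ge1$. It contains both known cases, and an example at the end shows that it does not reduce to them.

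Cubes have sides parallel to the axes. We write $\ell_Q$ for the side of $Q$, $\bra f\ket_Q$ for the mean of $f$ on $Q$, and $W(X)=\int_XW$. The family of dyadic subcubes of $Q$, including $Q$, is $\cD(Q)$, and $Q(x,r)$ is the cube with centre $x$ and side $2r$. The energy integral restricted to $Q$ is $\cE_Q$. A {\em test function} is a compactly supported Lipschitz function. Put
\be
s_Q=\ell_Q^{2-d}W(Q),\qquad \lambda_Q=\ell_Q^{-2}+\bra W\ket_Q=\ell_Q^{-2}(1+s_Q).
\ee
Let $[W]$ be the least constant such that
\be
W(Q)\,|\bra u\ket_Q|^2\le[W]\,\cE_Q(u) \label{F}
\ee
for all cubes $Q$ and all Lipschitz $u$. If $W(Q)>0$, let $L_Q$ solve $(-\Delta+W)L_Q=1$ in $Q$ with Neumann boundary conditions. This is the Neumann version of the landscape function of \cite{fm}. Since $\int_QL_Q=\sup_u|\int_Qu|^2/\cE_Q(u)$, we have
\be
[W]=\sup_Q\ \bra W\ket_Q\,\bra L_Q\ket_Q . \label{land}
\ee
With $1/W$ in place of $L_Q$ this would be the $A_2$ constant of $W$.

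For the discrete representation, fix a real orthonormal basis $\{v_\nu\}$ of tensor product Daubechies wavelets of class $C^2$ \cite{daub}. Each index $\nu$ carries a dyadic cube $I_\nu$ of side $\ell_\nu$, and each dyadic cube occurs $2^d-1$ times. For the continuous representation take the admissible wavelet $v=\Delta g$, with any fixed $\sigma$ and $p$, and let
\be
h(a,b)=\cE(g_{a,b})=\frac{|p|^2}{a^2}+\frac{d}{4\sigma^2a^2}+W(a,b),\qquad W(a,b)=\int W|g_{a,b}|^2dx, \label{symb}
\ee
be the mean energy of the packet. The signs $\lesssim$ and $\simeq$ denote one-sided and two-sided bounds with constants independent of the functions and cubes involved.

\begin{theorem}
For $0\le W\in L^1_{\rm loc}(\R^d)$ the following are equivalent.
\begin{enumerate}
\item[(i)] $[W]<\infty$.
\item[(ii)] There are numbers $\lambda_\nu\ge0$ such that $\cE(u)\simeq\sum_\nu\lambda_\nu|\bra v_\nu|u\ket|^2$ for all test functions $u$.
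\item[(iii)] $\cE(u)\simeq\int h(a,b)\,|\bra v_{a,b}|u\ket|^2d\mu(a,b)$ for all test functions $u$.
\item[(iv)] There are constants $B$ and $B_K$, $K\ge1$, such that for every cube $Q$
\begin{align}
\sum_i\frac{|R_i|}{\lambda_{R_i}}&\le B\,\frac{|Q|}{\lambda_Q}&&\text{for all disjoint cubes }R_i\subset Q, \label{H}\\
\sum_{R\in\cD(Q),\ s_R\le K}s_R\,W(R)&\le B_K\,W(Q)&&\text{for all }K\ge1. \label{C}
\end{align}
\end{enumerate}
In this case (ii) holds with $\lambda_\nu=\lambda_{I_\nu}$, and the constants in (ii) and (iii) depend on $W$ only through $[W]$.
\end{theorem}

We use the following standard facts about wavelets \cite{daub,mey,mc}. There is $\kappa\ge1$ such that $v_\nu$ is supported in the concentric dilate $\kappa I_\nu$, and
\be
\int v_\nu=0,\qquad \|\nabla u\|_2^2\simeq\sum_\nu\ell_\nu^{-2}|\bra v_\nu|u\ket|^2. \label{kin}
\ee
The square function $Sf=(\sum_\nu|\bra v_\nu|f\ket|^2\one_{I_\nu}/|I_\nu|)^{1/2}$ is of weak type $(1,1)$. The projection $P_j$ onto the wavelets with $\ell_\nu>2^{-j}$ has kernel $2^{jd}\Pi(2^jx,2^jy)$. Here $\Pi$ is bounded and Lipschitz, vanishes for $|x-y|_\infty>\kappa$, and satisfies $\int\Pi(x,y)dy=1$ and $\inf_x\Pi(x,x)>0$. If $\chi_P$ are rescaled copies of one smooth function with $\one_P\le\chi_P\le\one_{3P}$, their derivatives are almost orthogonal:
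\be
\Big\|\nabla\sum_{P\in\cD(Q)}\alpha_P\chi_P\Big\|_2^2\lesssim\sum_P|\alpha_P|^2\ell_P^{d-2}. \label{bump}
\ee

We also use three facts about dyadic cubes \cite{ln,cf}. The first is Carleson's embedding theorem: if $\omega$ is a weight and $\gamma_R\ge0$ satisfy $\sum_{R\in\cD(P)}\gamma_R\le C\omega(P)$ for all $P\in\cD(Q)$, then
\be
\sum_{R\in\cD(Q)}\gamma_R\Big(\frac1{\omega(R)}\int_R|f|\,\omega\Big)^2\le4C\int_Q|f|^2\omega. \label{carl}
\ee
The second is that a weight with $\bra w\ket_P\bra w^{-1}\ket_P\le C$ for all $P\in\cD(T)$ satisfies
\be
w(X)\le C'(|X|/|T|)^\delta\,w(T),\qquad X\subset T, \label{ainf}
\ee
with $C'$ and $\delta>0$ depending only on $C$ and $d$. The third is that there are $3^d$ dyadic grids such that every cube lies in a cube, at most six times as wide, of one of them. A family $\cF$ of cubes is {\em $\eta$-sparse} if there are disjoint sets $X_P\subset P$, $P\in\cF$, with $|X_P|\ge\eta|P|$.

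We begin with condition (\ref{H}). Applied to a single cube $R\subset Q$, with $t=\ell_Q/\ell_R$, it gives the first of the doubling inequalities
\be
\lambda_Q\le Bt^d\lambda_R,\qquad \lambda_R\le t^{d+2}\lambda_Q. \label{dbl}
\ee
The second holds for every $W\ge0$.

\begin{lemma}\label{l1}
Each of (i), (ii), (iii) implies (\ref{H}).
\end{lemma}
\proof We first show that each implies
\be
W(Q)\bra u\ket_Q^2\lesssim\cE(u)\quad\text{for test functions $u\ge0$ supported in }Q. \label{dir}
\ee
For (i) this is immediate. Under (ii) the projections $P_j$ are uniformly bounded for $\cE$. Take $2^{-j}\simeq\ell_Q$ so large that $\Pi(2^jx,2^jy)\gtrsim1$ for $x,y\in Q$. Then $P_ju\gtrsim\bra u\ket_Q$ on $Q$, which gives (\ref{dir}).

Under (iii), choose $y_0$ and $\epsilon>0$ such that $v(y_0)\ne0$ and $|v(y)-v(y_0)|\le|v(y_0)|/2$ for $|y-y_0|\le2\epsilon$. Let $x_Q$ be the centre of $Q$ and $a_0=\sqrt d\,\ell_Q/\epsilon$. The set where $a_0\le a\le2a_0$ and $|(x_Q-b)/a-y_0|\le\epsilon$ has $\mu$-measure $\simeq1$. On it $|\bra v_{a,b}|u\ket|\gtrsim|Q|^{1/2}\bra u\ket_Q$ and $h(a,b)\gtrsim\bra W\ket_Q$. Again (\ref{dir}) follows.

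Now take finitely many disjoint $R_i\subset Q$ and put $Z=\sum|R_i|/\lambda_{R_i}$. Let $0\le\phi_i\le1$ be supported inside $R_i$ and equal to $1$ on $\frac12R_i$, with $|\nabla\phi_i|\lesssim1/\ell_{R_i}$. The function $u=\sum\phi_i/\lambda_{R_i}$ has $\int u\simeq Z$ and $\cE(u)\lesssim Z$. So (\ref{dir}) gives $\bra W\ket_QZ\lesssim|Q|$. Also $\ell_Q^{-2}Z\le|Q|$, because $\lambda_{R_i}\ge\ell_Q^{-2}$. Adding these gives (\ref{H}). \qed

The next proof combines a truncation of the kind used in capacity estimates \cite{maz} with a John--Nirenberg iteration.

\begin{lemma}\label{l2}
Condition (i) implies (\ref{C}).
\end{lemma}
\proof Put $A=\max(1,[W])$, and let $s'_P=s_P$ if $s_P\le K$ and $s'_P=0$ otherwise. By passing to the maximal subcubes with $s\le K$ we may assume $s_Q\le K$. For $R\in\cD(Q)$ let $n(R)$ be the sum of $s'_P$ over the dyadic $P$ with $R\subset P\subset Q$. Fix $N\ge K$, and call the maximal $R$ with $n(R)>N$ stopping cubes. They are proper subcubes, with $s_R\le K$ and $n(R)\le2N$. Summing under the integral sign along the cubes that contain a point gives
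\be
\sum_{n(R)\le N}s'_RW(R)\le NW(Q). \label{top}
\ee

Let $X$ be the union of finitely many stopping cubes. Put $f=\sum s'_P\chi_P$, summed over the $P\in\cD(Q)$ that contain one of them. Then $f>N$ on $X$. By (\ref{bump}), and the summation used for (\ref{top}),
$$
\|\nabla f\|_2^2\lesssim\sum s'_PW(P)\le2NW(Q),\qquad
\bra f\ket_Q\lesssim\frac1{|Q|}\sum_{P\in\cD(Q)}\ell_P^2W(P)\lesssim K .
$$
The function $u=(1-f/N)_+$ vanishes on $X$, takes values in $[0,1]$, and has $\bra u\ket_Q\ge1-CK/N$. Take $N=C'(K+A)$ with $C'$ large. Then (\ref{F}) gives
$$
\tfrac14W(Q)\le A\Big(\frac CNW(Q)+W(Q\setminus X)\Big)\le\tfrac18W(Q)+A\,W(Q\setminus X).
$$
Hence the stopping cubes together carry at most the fraction $1-1/(8A)$ of $W(Q)$. Repeat the construction in each of them and sum (\ref{top}) over all generations. This gives (\ref{C}) with $B_K=8AN$. \qed

The central estimate concerns the mean oscillation $\osc_Pu=\bra|u-\bra u\ket_P|\ket_P$. We separate the cubes on which the potential dominates from those on which the kinetic energy does, as in \cite{fef} and \cite[Lemma 2.1]{ab}. The two kinds may alternate indefinitely along a nested sequence of cubes, and the proof has to control all the alternations together.

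\begin{lemma}\label{l3}
Assume (iv). Then $[W]<\infty$. Moreover, for every cube $Q$, every $\eta$-sparse family $\cF\subset\cD(Q)$ and every Lipschitz $u$,
\be
\int_Q\Big(\sum_{P\in\cF}(\osc_Pu)\one_P\Big)^2W\lesssim_\eta\cE_Q(u). \label{key}
\ee
\end{lemma}
\proof Put $K_0=2^{d+3}B$ and $K_1=2^dK_0$. Call a cube {\em heavy} if $s>K_0$, {\em light} otherwise, and {\em critical} if $1<s\le K_1$. By (\ref{dbl}), a light cube with a heavy parent is critical. So is a heavy cube with a light parent, since $s$ grows by at most $2^{d-2}$ from parent to child. By (\ref{C}),
\be
\sum_{R\in\cD(P)\ \rm critical}W(R)\lesssim W(P)\quad\text{for every cube }P. \label{crit}
\ee

{\em Step 1: cubes of bounded strength.} For $K\ge1$ and $f\ge0$ define
$$
J_Kf=\sum_{R\in\cD(Q),\ s_R\le K}\ell_R\bra f\ket_R\one_R .
$$
We claim that
\be
\int_Q(J_Kf)^2W\lesssim B_K\int_Qf^2 . \label{trace}
\ee
The argument is that of Wolff's inequality \cite{hw}; compare \cite{ks}. For $\phi\ge0$ let $\alpha_R=\ell_R^{1-d}\int_R\phi W$ if $s_R\le K$, and $\alpha_R=0$ otherwise. Then $\int(J_Kf)\phi W=\int f\sum\alpha_R\one_R$. If $s_R\le K$, summing by generations gives $\sum_{R'\in\cD(R)}\alpha_{R'}|R'|\le2\alpha_R|R|$. Therefore
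$$
\Big\|\sum\alpha_R\one_R\Big\|_2^2\le4\sum\alpha_R^2|R|
=4\sum_{s_R\le K}s_RW(R)\Big(\frac1{W(R)}\int_R\phi W\Big)^2\le16B_K\int_Q\phi^2W,
$$
by (\ref{C}) and (\ref{carl}). Duality gives (\ref{trace}).

{\em Step 2: heavy trees.} For a heavy cube $T$, call the maximal light cubes of $\cD(T)$ its leaves. Let $\cT(T)$ consist of the cubes of $\cD(T)$ that lie in no leaf. The leaves are critical. They cover $T$ up to a null set, because $s_R\to0$ as $R$ shrinks to a Lebesgue point of $W$.

Define a weight $w$ on $T$ by $w=\bra W\ket_R$ on each leaf $R$. On a leaf $\lambda_R\le2\bra W\ket_R$. So for $P\in\cT(T)$ we have $w(P)=W(P)$, and (\ref{H}) gives
$$
\int_Pw^{-1}\le2\sum_{{\rm leaves}\ R\subset P}\frac{|R|}{\lambda_R}\le\frac{2B|P|}{\bra W\ket_P}.
$$
Since $w$ is constant on leaves, it follows that
\be
\bra w\ket_P\bra w^{-1}\ket_P\le2B\quad\text{for all }P\in\cD(T). \label{a2}
\ee
For $P\in\cF\cap\cT(T)$, the Cauchy--Schwarz inequality gives $\eta^2|P|^2\le w(X_P)\,w^{-1}(X_P)$. With (\ref{a2}) this yields $w(P)\lesssim w(X_P)$ and $w^{-1}(P)\lesssim w^{-1}(X_P)$. The first of these implies
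\be
\sum_{P\in\cF\cap\cT(T)}W(P)\lesssim W(T). \label{t1}
\ee
Let $f\ge0$, and let $\tilde f$ equal $\bra f\ket_R$ on each leaf $R$. For $P\in\cT(T)$, (\ref{a2}) gives
$$
W(P)\bra f\ket_P^2\le2B\,w^{-1}(P)\Big(\frac1{w^{-1}(P)}\int_P(\tilde fw)\,w^{-1}\Big)^2 .
$$
Since $w^{-1}(P)\lesssim w^{-1}(X_P)$, we may apply (\ref{carl}) with $\omega=w^{-1}$ to obtain
\be
\sum_{P\in\cF\cap\cT(T)}W(P)\bra f\ket_P^2\lesssim\int_T\tilde f^2w=\sum_{{\rm leaves}\ R}W(R)\bra f\ket_R^2 . \label{t2}
\ee
Call a heavy $T\in\cD(P)$ a {\em root} of $P$ if $T=P$ or the parent of $T$ is light. The trees of the roots partition the heavy cubes of $\cD(P)$, and different roots have different leaves. Every root other than $P$ is critical.

{\em Step 3: critical cubes.} Let $R\in\cD(Q)$ have $s_R\le K_1$ and $W(R)>0$. All roots of $R$ are then critical. For $N>K_1$, let $G_R$ be the set of points of $R$ lying in no $P\in\cD(R)$ with $s_P>N$.

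Such a $P$ belongs to the tree of some root $T$ of $R$, and $|P|\le\ell_T^2W(P)/N$. Summing over the maximal such $P$ in $\cT(T)$, we see that their union has volume at most $K_1|T|/N$. By (\ref{a2}) and (\ref{ainf}), its $W$-mass is $\lesssim N^{-\delta}W(T)$. Summing over the roots with (\ref{crit}) gives $W(R\setminus G_R)\lesssim N^{-\delta}W(R)$. Fix $N$, independent of $R$, so that $W(G_R)\ge W(R)/2$.

Put $f=|u|$. For $x\in G_R$, telescope the means of $f$ along the dyadic cubes containing $x$ and use Poincar\'e's inequality. This gives
$$
\bra f\ket_R\le F(x),\qquad F=f+CJ_N|\nabla f| .
$$
Consequently
\be
\bra f\ket_R\le\frac2{W(R)}\int_RFW,\qquad \int_QF^2W\lesssim\cE_Q(u), \label{good}
\ee
the second bound by (\ref{trace}). Now (\ref{crit}) and (\ref{carl}) give
\be
\sum_{R\in\cD(Q)\ \rm critical}W(R)\bra f\ket_R^2\lesssim\cE_Q(u). \label{t3}
\ee

{\em Step 4.} If $Q$ is light, (\ref{good}) with $R=Q$ gives (\ref{F}). If $Q$ is heavy, (\ref{F}) follows from (\ref{t2}), applied to the family $\{Q\}$, and (\ref{t3}). Thus $[W]<\infty$.

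For light $P$ we have $\osc_Pu\lesssim\ell_P\bra|\nabla u|\ket_P$, so (\ref{trace}) bounds their contribution to (\ref{key}). For heavy $P$ we use $\osc_Pu\le2\bra f\ket_P$. By (\ref{t1}) and (\ref{crit}), the heavy members of $\cF$ contained in any $P'\in\cD(Q)$ satisfy $\sum W(P)\lesssim W(P')$. The dual form of (\ref{carl}) then gives
$$
\int_Q\Big(\sum_{P\in\cF\ \rm heavy}\bra f\ket_P\one_P\Big)^2W\lesssim\sum_{P\in\cF\ \rm heavy}W(P)\bra f\ket_P^2 .
$$
By (\ref{t2}), summed over the roots of $Q$, and (\ref{t3}), this is $\lesssim\cE_Q(u)$. \qed

We pass to wavelets by sparse domination. This technique is known: see \cite{dgw} for wavelet forms and \cite{ler} for domination by mean oscillations. We include the version that we need.

\begin{lemma}\label{l4}
Condition (iv) implies (ii) with $\lambda_\nu=\lambda_{I_\nu}$.
\end{lemma}
\proof Let $u$ be a test function and $c_\nu=\bra v_\nu|u\ket$. For a finite set $\cN$ of indices and signs $\epsilon_\nu$, put $u_\epsilon=\sum_{\nu\in\cN}\epsilon_\nu c_\nu v_\nu$. We claim that
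\be
\cE(u_\epsilon)\lesssim\cE(u). \label{unc}
\ee
The kinetic part follows from (\ref{kin}). For the potential part put $f=Wu_\epsilon\in L^1$ and $e_\nu=\bra v_\nu|f\ket$, so that $\int W|u_\epsilon|^2\le\sum_{\cN}|c_\nu||e_\nu|$.

Let $Q$ be one of the cubes $I_\nu$, $\nu\in\cN$. For $I_\nu\subset Q$, the numbers $c_\nu$ and $e_\nu$ are also the coefficients of $(u-\bra u\ket_{\kappa Q})\one_{\kappa Q}$ and $f\one_{\kappa Q}$. Put $\alpha=C\osc_{\kappa Q}u$ and $\beta=C\bra|f|\ket_{\kappa Q}$. Select the maximal $R\in\cD(Q)$ for which
$$
\sum_{\nu\in\cN,\ R\subset I_\nu\subset Q}\frac{|c_\nu|^2}{|I_\nu|}>\alpha^2\qquad\text{or}\qquad
\sum_{\nu\in\cN,\ R\subset I_\nu\subset Q}\frac{|e_\nu|^2}{|I_\nu|}>\beta^2 .
$$
They are among the cubes $I_\nu$, $\nu\in\cN$. By the weak type of $S$, their total volume is at most $|Q|/2$ if $C$ is large.

Consider the $\nu\in\cN$ for which $I_\nu\subset Q$ lies in no selected cube. For these, $\sum|c_\nu|^2\one_{I_\nu}/|I_\nu|\le\alpha^2$ everywhere, and likewise for $e_\nu$ and $\beta$. Hence they contribute at most $\alpha\beta|Q|$ to $\sum|c_\nu||e_\nu|$. Start from the maximal cubes $I_\nu$, $\nu\in\cN$, and repeat inside the selected cubes. We obtain a finite $\frac12$-sparse family $\cF$ with
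$$
\int W|u_\epsilon|^2\lesssim\sum_{Q\in\cF}(\osc_{\kappa Q}u)\int_{\kappa Q}|u_\epsilon|W .
$$
By the Cauchy--Schwarz inequality,
$$
\int W|u_\epsilon|^2\lesssim\int\Big(\sum_{Q\in\cF}(\osc_{\kappa Q}u)\one_{\kappa Q}\Big)^2W .
$$
Enclose each $\kappa Q$ in a cube $Q'$ of comparable size from one of the $3^d$ grids. Then $\osc_{\kappa Q}u\lesssim\osc_{Q'}u$, and each $Q'$ arises from boundedly many $Q$. In each grid the $Q'$ form an $\eta$-sparse family, with $\eta$ depending only on $d$ and $\kappa$. Applying (\ref{key}) in the disjoint maximal cubes of each family proves (\ref{unc}).

Averaging (\ref{unc}) over the signs gives $\sum\cE(v_\nu)|c_\nu|^2\lesssim\cE(u)$. For the converse let $u_{\cN}=\sum_{\cN}c_\nu v_\nu$. Since $u_{\cN}=(u_\epsilon)_\epsilon$, we have $\cE(u_{\cN})\lesssim\cE(u_\epsilon)$, and averaging gives $\cE(u_{\cN})\lesssim\sum\cE(v_\nu)|c_\nu|^2$. The same bound for $\cE(u)$ follows because $\cE$ is lower semicontinuous in $L^2$.

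Finally, $\cE(v_\nu)\lesssim\lambda_{I_\nu}$ by (\ref{dbl}). The reverse bound follows from $\|\nabla v_\nu\|_2\simeq\ell_\nu^{-1}$ and from (\ref{F}) applied to $|v_\nu|$ on $\kappa I_\nu$. \qed

For the converse we must recover the positive sums in (\ref{C}) from oscillating wavelets. Where $W$ is locally uniform, $s_R$ decreases as $R$ shrinks. We show that every failure to decrease produces a large wavelet coefficient of $W$.

\begin{lemma}\label{l5}
Condition (ii) implies (\ref{C}).
\end{lemma}
\proof By Lemma \ref{l1} we may use (\ref{dbl}). Testing (ii) on $v_\nu$ gives $\lambda_\nu\simeq\cE(v_\nu)$. Fix $Q$ and $K$, and put $\omega=W\one_Q$. For a finite sum $u=\sum c_\nu v_\nu$ we have $|\int u\omega|^2\le W(Q)\cE(u)\lesssim W(Q)\sum\cE(v_\nu)|c_\nu|^2$. By duality,
\be
\sum_\nu\frac{|\bra v_\nu|\omega\ket|^2}{\cE(v_\nu)}\lesssim W(Q). \label{dual}
\ee

Let $\Gamma\ge4\kappa$ be a large number, to be fixed below in terms of the wavelets alone. For $x\in Q$ and $k\ge0$ put
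$$
r_k=\Gamma^{-k}\ell_Q,\qquad t_k(x)=r_k^{2-d}\,\omega(Q(x,r_k)).
$$
Suppose that $x\in R\in\cD(Q)$, $r_{k+1}<\ell_R\le r_k$ and $s_R\le K$. Then $s_R\lesssim t_k(x)$. Also, by (\ref{dbl}), $t_k(x)\le K'$ for a constant $K'$ depending on $K$, $B$ and $\Gamma$.

Call $k$ {\em slow} at $x$ if $t_k\le K'$ and $t_{k+1}>t_k/2$. With $\Phi_k=\min(t_k,K')$ we have, for every $k$,
$$
t_k\one_{\{t_k\le K'\}}\le2(\Phi_k-\Phi_{k+1})+2t_{k+1}\one_{\{k\ \rm slow\}} .
$$
Indeed, if $t_k>K'$ then $\Phi_k\ge\Phi_{k+1}$; in the other cases $\Phi_k=t_k$ and $\Phi_{k+1}\le t_{k+1}$. Summing over $k$ and integrating against $\omega$ gives
\be
\sum_{R\in\cD(Q),\ s_R\le K}s_RW(R)\lesssim W(Q)+\sum_k\int_{\{x:\ k\ {\rm slow}\}}t_{k+1}\,\omega . \label{slow}
\ee

Let $k$ be slow at $x$, and write $r=r_{k+1}$ and $M=\omega(Q(x,r))$. Then $\omega(Q(x,\Gamma r))<2\Gamma^{d-2}M$. Take $\chi$ with $\one_{Q(x,r)}\le\chi\le\one_{Q(x,2r)}$ and $|\nabla\chi|\lesssim1/r$. Choose $j<j'$ by
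$$
\frac{\Gamma r}{4\kappa}<2^{-j}\le\frac{\Gamma r}{2\kappa},\qquad \tfrac12\Gamma^{-d}r<2^{-j'}\le\Gamma^{-d}r .
$$
The functions $P_j\chi$ and $\chi-P_{j'}\chi$ are supported in $Q(x,\Gamma r)$. The properties of $\Pi$ bound both by $C\Gamma^{-d}$, with $C$ independent of $\Gamma$. Hence
$$
M\le\int\chi\,\omega\le\Big|\int(P_{j'}\chi-P_j\chi)\,\omega\Big|+4C\Gamma^{-2}M .
$$
Fix $\Gamma$ so that $4C\Gamma^{-2}\le\frac12$. The function $P_{j'}\chi-P_j\chi$ is a combination of boundedly many wavelets supported in $Q(x,\Gamma r)$, with coefficients at most $\|\chi\|_2\lesssim r^{d/2}$. So for some $\nu$,
\be
\ell_\nu\simeq r,\qquad \operatorname{supp}v_\nu\subset Q(x,\Gamma r),\qquad \omega(Q(x,r))\lesssim r^{d/2}|\bra v_\nu|\omega\ket| . \label{det}
\ee
The set $Q\cap Q(x,r_k)$ contains a cube of side $r_k$, and this cube has $s\le t_k(x)\le K'$. By (\ref{dbl}), $W(Q(x,\Gamma r))\lesssim r^{d-2}$, and so $\cE(v_\nu)\lesssim r^{-2}$.

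Let $Y_{k,\nu}$ be the set of $x\in Q$ at which $k$ is slow and (\ref{det}) holds with this $\nu$. It has diameter $\lesssim r$, so it is covered by boundedly many cubes $Q(x,r)$ with $x\in Y_{k,\nu}$. Thus $\omega(Y_{k,\nu})\lesssim r^{d/2}|\bra v_\nu|\omega\ket|$, and
$$
\int_{Y_{k,\nu}}t_{k+1}\,\omega\lesssim r^2|\bra v_\nu|\omega\ket|^2\lesssim\frac{|\bra v_\nu|\omega\ket|^2}{\cE(v_\nu)} .
$$
Each $\nu$ occurs for boundedly many $k$. Now (\ref{dual}) and (\ref{slow}) give (\ref{C}). \qed

Lemmas \ref{l1}--\ref{l5} show that (i), (ii) and (iv) are equivalent. In particular, (ii) does not depend on the choice of basis. To treat (iii) we may therefore take wavelets of class $C^N$ with $N$ vanishing moments, where now $N=2d+2$.

\begin{lemma}\label{l6}
For such a basis, (\ref{H}) implies that for all $u\in L^2$
\be
\int h(a,b)|\bra v_{a,b}|u\ket|^2d\mu\simeq\sum_\nu\lambda_{I_\nu}|c_\nu|^2,\qquad c_\nu=\bra v_\nu|u\ket. \label{trans}
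\ee
\end{lemma}
\proof Put $\lambda(a,b)=\lambda_{Q(b,a)}$. The Gaussian decay of $g$ and (\ref{dbl}) give $h(a,b)\simeq\lambda(a,b)$. Let $x_\nu$ be the centre of $I_\nu$, and put
$$
t=\max\Big(\frac a{\ell_\nu},\frac{\ell_\nu}a\Big),\qquad \rho=1+\frac{|b-x_\nu|}{\max(a,\ell_\nu)} .
$$
Both $Q(b,a)$ and $I_\nu$ lie in a cube of side $\lesssim\rho\max(a,\ell_\nu)$. By (\ref{dbl}), the ratio $\lambda(a,b)/\lambda_{I_\nu}$ and its inverse are $\lesssim(t\rho)^N$. The kernel $(t\rho)^{-d-1}$ has bounded sums in $\nu$ and bounded integrals in $d\mu$. By Schur's test, any kernel $\lesssim(t\rho)^{-N}$ therefore maps $\ell^2(\lambda_{I_\nu})$ boundedly into $L^2(\lambda\,d\mu)$, and also in the opposite direction.

The Fourier transform $\hat v$ has no zeros outside the origin. Take a smooth radial $\zeta$, supported in an annulus, with $\int_0^\infty\zeta(a\xi)\,da/a=1$ for $\xi\neq0$. Let $\tilde v$ have Fourier transform $\zeta/\overline{\hat v}$. By Plancherel's theorem,
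$$
c_\nu=\int\bra v_\nu|\tilde v_{a,b}\ket\bra v_{a,b}|u\ket\,d\mu .
$$
We have $|\bra v_\nu|\tilde v_{a,b}\ket|\lesssim(t\rho)^{-N}$. For $a\ge\ell_\nu$ this follows from the vanishing moments of $v_\nu$. For $a<\ell_\nu$, write $\tilde v$ as $\Delta^{d+1}$ of a Schwartz function and integrate by parts. This proves the inequality $\gtrsim$ in (\ref{trans}).

For the other inequality expand $\bra v_{a,b}|u\ket=\sum c_\nu\bra v_{a,b}|v_\nu\ket$. The terms with $a\ge\ell_\nu$ have kernel $\lesssim(t\rho)^{-N}$ and are handled in the same way. For $n\ge1$ let $F_n(a,b)$ be the sum of the terms with $2^{-n}\ell_\nu\le a<2^{1-n}\ell_\nu$. Since $v=\Delta g$, integration by parts gives $|\bra v_{a,b}|v_\nu\ket|\lesssim2^{-n(2+d/2)}\rho^{-N}$ for these terms. Hence, summing over the same $\nu$,
$$
|F_n(a,b)|^2\lesssim2^{-n(4+d)}\sum_\nu|c_\nu|^2\rho^{-N}.
$$
By Fubini's theorem, (\ref{dbl}) and $N>2d$,
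$$
\int\lambda(a,b)\rho^{-N}db\lesssim a^{-2}|I_\nu|+\sum_{k\ge0}2^{-kN}W(2^kI_\nu)\lesssim4^n\lambda_{I_\nu}|I_\nu| .
$$
Integration in $da/a^{d+1}$ contributes a factor $\simeq2^{nd}/|I_\nu|$. So $\int|F_n|^2\lambda\,d\mu\lesssim4^{-n}\sum\lambda_{I_\nu}|c_\nu|^2$, and Minkowski's inequality in $n$ finishes the proof. \qed

If (iv) holds, Lemmas \ref{l4} and \ref{l6} give (iii). If (iii) holds, Lemmas \ref{l1} and \ref{l6} give (ii). The constants obtained from (i) depend on $W$ only through $[W]$. This proves the theorem.

The criterion is easy to apply. The Cauchy--Schwarz inequality gives $[W]\le[W]_{A_2}$. For $W\not\equiv0$, letting $\tau\to\infty$ in (\ref{F}) gives $\sup_{\tau>0}[\tau W]=[W]_{A_2}$. So the $A_2$ condition of \cite{lem,abm} is what remains when one asks for uniformity in the quasiclassical limit. A potential dominated by the kinetic energy satisfies (ii) by (\ref{kin}). The class is closed under addition, since $[W_1+W_2]\le[W_1]+[W_2]$.

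For $d=1$, the case considered in \cite{alt}, the number $s_R$ is at least halved from parent to child. Then (\ref{C}) is automatic, and (\ref{H}) alone decides. It fails for every nonzero compactly supported $W$: take $Q$ long and $R$ a fixed fraction of $Q$ that misses the support.

The potential $|x|^\alpha$ is an $A_2$ weight for $-d<\alpha<d$. For $\alpha\ge d$ it violates (\ref{H}), as one sees by cutting $[0,L]^d$ into unit cubes and letting $L\to\infty$. Thus the self-similar representation diagonalizes the harmonic oscillator exactly when $d\ge3$.

The theorem cannot be obtained by replacing $W$ with an equivalent $A_2$ weight. To see this take $d=3$ and $U(x)=|x|^{-5/2}\one_{\{|x|<1\}}$. By Hardy's inequality $U$ and the $A_2$ weight $|x|^{-5/2}$ have equivalent energies, so $[U]<\infty$ by the theorem. For $n\ge2$ divide the unit cube $Q_n=(2^n,0,0)+[0,1)^3$ into $n^3$ equal cubes. At each of their centres $z$ place the spike
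$$
W_z(x)=\delta_z^{-2}\,U\big((x-z)/\delta_z\big),\qquad \delta_z=n^{-3},
$$
and let $W$ be the sum of all the spikes. By scaling, $[W_z]=[U]$.

We check (\ref{F}) on a cube $Q$. Only boundedly many spikes with $2\delta_z>\ell_Q$ meet $Q$, and each is controlled by $[U]$. For any other spike meeting $Q$, choose a cube $R_z\subset Q$ of side $2\delta_z$ containing the part of the spike in $Q$. Since $W_z(Q)\lesssim\delta_z$,
$$
W_z(Q)|\bra u\ket_Q|^2\lesssim\cE_{R_z}(u)+\delta_z^{-2}\int_{R_z}|u-\bra u\ket_Q|^2 .
$$
The cubes $R_z$ have bounded overlap. The function $Y=\sum_z\delta_z^{-2}\one_{Q(z,3\delta_z)}$ has bounded Newtonian potential, so $\int Y|f|^2\lesssim\|\nabla f\|_2^2$ for test functions $f$ \cite{maz}. Apply this to an extension $f$ of $u-\bra u\ket_Q$ from $Q$ with $\|\nabla f\|_2\lesssim\|\nabla u\|_{L^2(Q)}$. Summing over $z$ gives $[W]<\infty$.

Suppose now that $\cE$ were equivalent to the energy of a potential $w\in A_2\cup\{0\}$. A bump equal to $1$ on $Q_n$ shows that $w(Q_n)\lesssim1$. A bump of radius $\epsilon\delta_z$ at $z$ has $W$-energy $\gtrsim\epsilon^{1/2}\delta_z$ and kinetic energy $\lesssim\epsilon\delta_z$. Fixing $\epsilon$ small, we find that each spike carries $w$-mass $\gtrsim\delta_z$. The spikes in $Q_n$ then have total $w$-mass $\gtrsim1$ and volume $\lesssim n^{-6}$, contrary to (\ref{ainf}).

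We return to equation (\ref{se}) and assume $[W]<\infty$. Test functions are a form core for $\hat H$ (see \cite{ab}), so (ii) extends to the whole form domain. Let $\Lambda$ be the diagonal matrix with entries $\lambda_{I_\nu}$. For states of finite energy the coefficients $c_\nu=\bra v_\nu|\psi\ket$ satisfy exactly
\be
i\,\frac{dc}{dt}=\Lambda^{1/2}\,{\cal M}\,\Lambda^{1/2}c,\qquad C^{-1}\le{\cal M}\le C, \label{exact}
\ee
where ${\cal M}$ is self-adjoint on $\ell^2$. By the min--max principle, the number of $\nu$ with $\lambda_{I_\nu}<E$ lies between the numbers of states of $\hat H$ below $E/C$ and below $CE$. By conservation of energy, $\sum\lambda_{I_\nu}|c_\nu(t)|^2$ stays within a fixed factor of its initial value for all times. We do not claim that dropping ${\cal M}$ approximates individual solutions.

All this persists when one adds a real potential $W_1$ with $\int|W_1||u|^2\le\theta\,\cE(u)$ for some $\theta<1$, since the energy is then replaced by an equivalent one. An example is the Coulomb attraction in $\R^3$, with $W$ a large constant.

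The scale-dependent potential proposed in \cite{alt} thus has a precise counterpart. It is the mean (\ref{symb}) of $W$ in the minimal packet, which takes the place of the linear wavelet transform of $W$ used there. Restoring $\hbar$ and $m$, with $p$ the mean momentum of $g$, we have for $W\ge0$ that
\be
\bra\psi|\hat H|\psi\ket\simeq\int\Big[\frac{|p|^2}{2ma^2}+\frac{d\,\hbar^2}{8ma^2\sigma^2}+W(a,b)\Big]\,|\bra v_{a,b}|\psi\ket|^2\,\frac{da\,db}{a^{d+1}}
\ee
holds for all test states if and only if $[2mW/\hbar^2]<\infty$.

\end{document}
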